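\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathcal M_\mu}
\newcommand{\one}{\mathbf 1}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[The Maximal Normalized Cauchy Transform]{Weak and Strong Type Endpoint Estimates for the Maximal Normalized Cauchy Transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a probability measure $\mu$ on the unit circle, let $\M f$ be the nontangential maximal function of the normalized Cauchy transform $K(f\mu)/K\mu$. Poltoratski (J.\ Amer.\ Math.\ Soc.\ 2003) proved that $\M$ is bounded on $L^p(\mu)$ for $1<p<2$ and has weak type $(2,2)$. We settle both endpoints. The operator has weak type $(1,1)$ for every $\mu$. It need not have strong type $(2,2)$, and $\M f$ can fail to be square integrable for continuous $f$. The strong type $(2,2)$ holds exactly when it holds on reproducing kernels. For measures with regular Poisson integrals, testing on arcs characterizes boundedness on every $L^p(\mu)$. We also show that the Taylor series of $K(f\mu)/K\mu$ can diverge $\mu$-almost everywhere, so that Carleson's Theorem fails for Clark measures. The maximal estimates adapt the linearization and testing method of Hyt\"onen--Lacey--Martikainen--Orponen--Reguera--Sawyer--Uriarte-Tuero.
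\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Overview and Introduction}

This paper concerns the maximal Cauchy integral of an arbitrary measure on the circle, normalized so that constants are preserved. We prove three theorems. The first decides the two endpoint inequalities and characterizes the measures for which the $L^2$ inequality holds. The second treats all exponents for a class of doubling measures. The third is about partial sums.

We begin with the operators.

\begin{definition}
Let $\mu$ be a Borel probability measure on the unit circle $\T$. For $z$ in the unit disc $\D$ and $f\in L^1(\mu)$, set
\[
K\mu(z):=\int\frac{d\mu(\xi)}{1-\bar\xi z}\,,\qquad C_\mu f(z):=\frac{K(f\mu)(z)}{K\mu(z)}\,.
\]
The \emph{maximal normalized Cauchy transform} is
\[
\M f(\xi):=\sup_{z\in\Gamma(\xi)}|C_\mu f(z)|\,,\qquad \Gamma(\xi):=\{z\in\D: |z-\xi|<5(1-|z|)\}.
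\]
For a measure $\tau$ on $\overline\D$ and $a\in\D$, we write
\[
P_a(w):=\frac{1-|a|^2}{|1-\bar aw|^2}\,,\qquad P\tau(a):=\int P_a\,d\tau\,.
\]
\end{definition}

The aperture $5$ is only a convenience; see \eqref{e.harnack}.

If $\mu$ is singular, then $\theta:=1-1/K\mu$ is an inner function, $\mu$ is one of its Clark measures, and $C_\mu$ maps $L^2(\mu)$ unitarily onto the model space $H^2\ominus\theta H^2$ \cite{Clark}. Aleksandrov \cite{Alek} studied $C_\mu$ on $L^p(\mu)$. Poltoratski \cite{P1} proved that $C_\mu f\to f$ nontangentially at almost every point for the singular part of $\mu$. The book \cite{CMR} gives an account of this theory.

The closest earlier work is Poltoratski's paper \cite{P2}. It shows that for every $\mu$ the operator $\M$ is bounded on $L^p(\mu)$ for $1<p<2$ and has weak type $(2,2)$, and that $\M$ can be unbounded for $p>2$. This leaves open the strong type at $p=2$, which is the exponent of the model space. We know of no later answer, and of no weak-type estimate at $p=1$.

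\begin{theorem}\label{t.main}
For every probability measure $\mu$ on $\T$, with absolute implied constants,
\begin{align}
\|\M f\|_{L^{1,\infty}(\mu)}&\lesssim\|f\|_{L^1(\mu)}\,,\label{e.weak}\\
\|\M\|_{L^2(\mu)\to L^2(\mu)}&\simeq\mathfrak K\simeq\mathfrak T\,.\label{e.strong}
\end{align}
Here, with $k_a(\xi):=(1-\bar a\xi)^{-1}$,
\begin{align*}
\mathfrak K&:=\sup_{a\in\D}\frac{\|\M k_a\|_{L^2(\mu)}}{\|k_a\|_{L^2(\mu)}}\,,\\
\mathfrak T^2&:=\sup_{a\in\D}\frac1{P\mu(a)}\int\sup_{z\in\Gamma(\xi)}\Bigl[P_a(z)\Bigl|\frac{K\mu(a)}{K\mu(z)}\Bigr|^2\Bigr]\,d\mu(\xi)\,.
\end{align*}
These quantities can be infinite. Indeed, there are a singular measure $\mu$ and a continuous function $f$ with $\M f\notin L^2(\mu)$.
\end{theorem}

For singular $\mu$, the functions $C_\mu k_a$ are multiples of the reproducing kernels of the model space. Testing on them does not suffice for general embeddings of model spaces, as Nazarov and Volberg showed \cite{NV}. Those embeddings were characterized by Lacey, Sawyer, Shen, Uriarte-Tuero and Wick \cite{LSSUW}, using a Poisson $A_2$ condition and two testing conditions for the Cauchy integral. For $\M$, the single condition $\mathfrak T<\infty$ suffices.

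The failure of the strong type holds throughout a natural class of measures. Let $m$ be normalized Lebesgue measure on $\T$. For an arc $I$ with center $\xi_I$, put $|I|:=m(I)$ and $z_I:=(1-|I|)\xi_I$.

\begin{definition}\label{d.regular}
We call $\mu$ \emph{regular} if there is a constant $C$ with $P\mu(z_I)\le C\mu(I)/|I|$ for all arcs $I$.
\end{definition}

\begin{theorem}\label{t.regular}
Let $\mu$ be regular and $1<p<\infty$. The following are equivalent.
\begin{enumerate}
\item $\M$ is bounded on $L^p(\mu)$.
\item There is a constant $C$ with $\int(\M\one_I)^p\,d\mu\le C\mu(I)$ for all arcs $I$.
\item For some $\epsilon>0$, $\M$ is bounded on $L^q(\mu)$ for all $1<q<p+\epsilon$.
\end{enumerate}
If $\mu$ is regular and not absolutely continuous, then $\M f\notin L^2(\mu)$ for some continuous $f$.
\end{theorem}

Thus, for every regular measure with a singular part, Poltoratski's range $1<p<2$ is the exact range of boundedness. We do not characterize boundedness for $p>2$ when $\mu$ is not regular.

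For singular $\mu$ and $f\in L^2(\mu)$, the Taylor series of $C_\mu f$ converges to $f$ in $L^2(\mu)$ \cite{P1}. This is the Fourier expansion for singular measures produced by the Kaczmarz algorithm \cite{KM,HW}. It is Abel summable to $f$ at $\mu$-almost every point. Moreover, the Clark measures of $\theta$ average to $m$ (see \cite{CMR}), so by Carleson's Theorem the series converges almost everywhere for \emph{almost all} of them. It need not do so for $\mu$ itself.

\begin{theorem}\label{t.diverge}
There are a singular probability measure $\mu$ and a continuous function $f$ such that $C_\mu f=\sum_{n\ge0}a_nz^n$ satisfies
\[
\sup_N\Bigl|\sum_{n<N}a_n\xi^n\Bigr|=\infty\qquad\text{for $\mu$-almost every $\xi$.}
\]
\end{theorem}

Let us describe the proofs. The scheme for the maximal estimates comes from the study of maximal truncations in \cite{HLM}, which builds on \cite{LSU}. One linearizes the supremum and so obtains a two weight problem. One proves a weak-type $(1,1)$ estimate that is uniform in the linearization. The norm inequality is then reduced to testing conditions, which are analyzed by stopping times.

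Here the two weights are $\mu$ and $|K\mu|^{-2}\nu$, where $\nu$ is a measure in the disc determined by the linearization (\S\ref{s.linear}). The weak-type estimate, in \S\ref{s.weak}, comes from the parallel sum of two functions with positive real part.

In \S\ref{s.two} we write $C_\mu f$ in terms of two Poisson averages, one for $\mu$ and one for an auxiliary measure $\sigma$. This makes the $L^2$ problem a problem for a positive operator, and gives \eqref{e.strong}.

For other exponents, \S\ref{s.arcs} uses a maximum principle of the kind in \cite{HLM}. The new feature is that the nonlocal part of the operator is not n early constant on an arc. It is nearly a multiple of $1/K\mu$.

In \cite{HLM}, distributional estimates from above verify the testing conditions. In \S\ref{s.dist} we prove one from below, and it refutes the testing condition at $p=2$. The last section proves Theorem~\ref{t.diverge} by a separate construction.

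\section{Linearizing the Maximal Operator}\label{s.linear}

Throughout, $Z:=K\mu$ and $u:=1/|Z|$. Since $\Re(1-\bar\xi z)^{-1}=\frac12(1+P_z(\xi))$, we have
\begin{equation}\label{e.Z}
|Z|\ge\Re Z=\tfrac12(1+P\mu)\,,\qquad u\le2\,,\qquad|1-1/Z|\le1\,.
\end{equation}
For a nonzero finite positive measure $\sigma$ on $\T$, define
\[
\E^\sigma_zg:=\frac{P(g\sigma)(z)}{P\sigma(z)}\,,\qquad M_\mu f(\xi):=\sup_{z\in\Gamma(\xi)}\E^\mu_z|f|\,.
\]

\begin{definition}
A \emph{linearization} is the image $\nu$ of $\mu$ under a Borel map $\xi\mapsto z(\xi)\in\Gamma(\xi)$ that takes finitely many values.
\end{definition}

Let $G\ge0$ be continuous on $\D$. By maximizing over increasing finite subsets of a countable dense set containing $0$, we can write $\sup_{\Gamma(\xi)}G$ as an increasing limit of functions $G(z(\xi))$. Hence
\begin{equation}\label{e.lin}
\int\sup_{\Gamma(\xi)}G\,d\mu(\xi)=\sup_\nu\int G\,d\nu\,,\qquad
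\mu\Bigl\{\sup_{\Gamma(\xi)}G>\lambda\Bigr\}=\sup_\nu\nu\{G>\lambda\},
\end{equation}
where $\nu$ ranges over linearizations. If $z\in\Gamma(\xi)$, then
\[
|1-\bar a\xi|\le|1-\bar az|+5(1-|z|)\le6|1-\bar az|\,.
\]
So every linearization satisfies
\begin{equation}\label{e.nu}
P\nu\le36\,P\mu\,.
\end{equation}

The next Lemma is a form of the centered maximal theorem.

\begin{lemma}\label{l.cover}
For finite positive measures $\rho,\tau$ on $\overline\D$ and $\lambda>0$,
\[
\tau\{a\in\D:P\rho(a)>\lambda P\tau(a)\}\lesssim\lambda^{-1}\|\rho\|\,.
\]
\end{lemma}

\begin{proof}
For $|w|\le1$ we have $|1-\bar aw|\simeq1-|a|+|a-w|$. Therefore
\[
P\rho(a)\simeq\int_0^\infty\rho(B(a,r))\,\frac{1-|a|}{(1-|a|+r)^3}\,dr\,,
\]
where $B(a,r)$ is the closed Euclidean disc. The same holds for $\tau$. If $P\rho(a)>\lambda P\tau(a)$, it follows that $\rho(B(a,r))>c\lambda\,\tau(B(a,r))$ for some $r$, with $c>0$ absolute. The set of such $a$ has $\tau$-measure $\lesssim\|\rho\|/\lambda$, by the weak-type inequality for the centered maximal function of a Radon measure in the plane \cite[Theorem 2.19]{Mat}.
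\end{proof}

\begin{corollary}\label{c.embed}
Let $\tau$ be a finite positive measure on $\D$ with $P\tau\le A\,P\sigma$. Then for $1<p<\infty$,
\[
\int|\E^\sigma_zg|^p\,d\tau(z)\le C_pA\int|g|^p\,d\sigma\,.
\]
In particular, $M_\mu$ is bounded on $L^p(\mu)$ for $1<p<\infty$.
\end{corollary}

\begin{proof}
Lemma~\ref{l.cover} with $\rho=|g|\sigma$ gives $\tau\{|\E^\sigma_zg|>\lambda\}\lesssim A\lambda^{-1}\|g\|_{L^1(\sigma)}$. Interpolate with $|\E^\sigma_zg|\le\|g\|_{L^\infty(\sigma)}$. For the last claim, use \eqref{e.lin} and \eqref{e.nu}.
\end{proof}

\section{The Weak-Type Inequality}\label{s.weak}

We prove \eqref{e.weak}. We may assume that $f\ge0$ and $\int f\,d\mu>0$. Fix $\lambda>0$ and put $U:=K(f\mu)/\lambda$. Both $U$ and $Z$ have positive real part. Hence so does
\[
W:=\Bigl(\frac1U+\frac1Z\Bigr)^{-1}=\frac{UZ}{U+Z}\,,
\]
which is their parallel sum in the sense of network theory \cite{AD}. By Herglotz's Theorem, $\Re W=P\rho$ for a positive measure $\rho$ on $\T$, and
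\[
\|\rho\|=W(0)\le U(0)=\lambda^{-1}\|f\|_{L^1(\mu)}\,.
\]
At a point where $|C_\mu f|>\lambda$ we have $|U|>|Z|$. At such a point
\[
P\rho=|W|^2\Bigl(\Re\frac1U+\Re\frac1Z\Bigr)\ge\frac{|U|^2}{|U+Z|^2}\Re Z\ge\frac14\Re Z>\frac18P\mu\,.
\]
For any linearization $\nu$, the bound \eqref{e.nu} and Lemma~\ref{l.cover} now give
\[
\nu\{|C_\mu f|>\lambda\}\le\nu\{P\rho>P\nu/288\}\lesssim\lambda^{-1}\|f\|_{L^1(\mu)}\,.
\]
By \eqref{e.lin}, this is \eqref{e.weak}.

\section{The Two Weight Estimate in $L^2$}\label{s.two}

The function $\Re(1/Z)$ is harmonic with values in $(0,2]$. Let $s$ be its boundary function and put $\sigma:=s\,m$. Then
\begin{equation}\label{e.sigma}
P\sigma=\Re(1/Z)=u^2\Re Z\,.
\end{equation}

\begin{lemma}\label{l.decomp}
For real $f\in L^2(\mu)$ there is a real function $g$, with $\|g\|_{L^2(\sigma)}\le\|f\|_{L^2(\mu)}$, such that
\[
C_\mu f(z)=\frac{\int f\,(1+P_z)\,d\mu}{\int(1+P_z)\,d\mu}+\frac i{Z(z)}\,\E^\sigma_zg\,,\qquad z\in\D\,.
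\]
\end{lemma}

\begin{proof}
Write $F:=C_\mu f$, and let $A(z)$ be the first term on the right. Thus $A=\Re K(f\mu)/\Re Z$, and so $\Re\bigl(Z(F-A)\bigr)=0$. It follows that $F-A=iB/Z$ for a real function $B$. Taking imaginary parts,
\[
\Im F=B\,P\sigma\,.
\]

Consider the analytic function $S:=K(f^2\mu)-F\,K(f\mu)$. By the definition of $F$, we have $\int(f-F(z))(1-\bar\xi z)^{-1}d\mu=0$. Since $f$ is real, this gives
\[
S(z)=\int\frac{|f(\xi)-F(z)|^2}{1-\bar\xi z}\,d\mu(\xi)\,.
\]
Take real parts, and apply Jensen's inequality for the probability measure proportional to $(1+P_z)\mu$. The mean of $f$ for this measure is $A(z)$, so
\begin{equation}\label{e.S}
\Re S\ge|F-A|^2\Re Z=B^2P\sigma\,.
\end{equation}
Hence $(\Im F)^2\le P\sigma\cdot\Re S\le2\Re S$.

As $\Re S$ is nonnegative and harmonic, $\Im F$ has bounded $L^2$ means. It is therefore the Poisson integral of its boundary function $v$, and $v^2\le s\Re S$ almost everywhere on $\T$. Put $g:=v/s$ where $s>0$, and $g:=0$ elsewhere. Then $v=gs$ almost everywhere, so that $B=\E^\sigma_zg$. By Fatou's Lemma,
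\[
\int g^2\,d\sigma\le\int_\T\Re S\,dm\le S(0)\le\int f^2\,d\mu\,.\qedhere
\]
\end{proof}

\begin{remark}
Inequality \eqref{e.S} and Lemma~\ref{l.cover} also recover Poltoratski's weak-type $(2,2)$ estimate. For the strong type we use the further fact that $B$ is a Poisson average for $\sigma$.
\end{remark}

\begin{proof}[Proof of \eqref{e.strong}]
Clearly $\mathfrak K\le\|\M\|_{L^2(\mu)\to L^2(\mu)}$. Taking $a=0$ shows that $\mathfrak K\ge1$ and $\mathfrak T\ge1$. By \eqref{e.lin}, $\mathfrak T$ is the best constant in the inequality
\begin{equation}\label{e.test}
P(u^2\nu)(a)\le\mathfrak T^2\,u(a)^2P\mu(a)\,,
\end{equation}
over all $a\in\D$ and all linearizations $\nu$.

We first show that $\mathfrak T\lesssim\mathfrak K$. For $\xi\in\T$,
\[
\frac{1-\bar az}{(1-\bar a\xi)(1-\bar\xi z)}=\frac1{1-\bar\xi z}+\frac1{1-\bar a\xi}-1\,.
\]
Integrate in $\mu$ and divide by $Z(z)(1-\bar az)$. The result is
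\[
\frac{\overline{Z(a)}}{Z(z)(1-\bar az)}=C_\mu k_a(z)-\frac{1-1/Z(z)}{1-\bar az}\,.
\]
Now take the squared $L^2(\nu)$ norm and multiply by $1-|a|^2$. We have $(1-|a|^2)\|k_a\|^2_{L^2(\mu)}=P\mu(a)$. With \eqref{e.Z} and \eqref{e.nu}, this yields
\[
|Z(a)|^2P(u^2\nu)(a)\le2\mathfrak K^2P\mu(a)+2P\nu(a)\le74\,\mathfrak K^2P\mu(a)\,.
\]

Next, suppose that $\mathfrak T<\infty$. It suffices to consider real $f$. By Lemma~\ref{l.decomp},
\[
|C_\mu f(z)|\le\|f\|_{L^1(\mu)}+\E^\mu_z|f|+u(z)\,|\E^\sigma_zg|\,.
\]
The first two terms have $L^2(\nu)$ norm $\lesssim\|f\|_{L^2(\mu)}$, by \eqref{e.nu} and Corollary~\ref{c.embed}. For the third, \eqref{e.test}, \eqref{e.Z} and \eqref{e.sigma} show that $P(u^2\nu)\le2\mathfrak T^2P\sigma$. Corollary~\ref{c.embed} with $\tau=u^2\nu$ then gives
\[
\int|\E^\sigma_zg|^2u^2\,d\nu\lesssim\mathfrak T^2\|g\|^2_{L^2(\sigma)}\le\mathfrak T^2\|f\|^2_{L^2(\mu)}\,.
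\]
These bounds are uniform in $\nu$, so $\|\M\|_{L^2(\mu)\to L^2(\mu)}\lesssim\mathfrak T$.
\end{proof}

\section{Testing on Arcs}\label{s.arcs}

In this section and the next, $\mu$ is regular, and implied constants may depend on $p$ and on the constant in Definition~\ref{d.regular}. Since $\mu(2I)\lesssim|I|P\mu(z_I)$, the measure $\mu$ is doubling. Consequently $\mu(I)\lesssim|I|^\alpha$ for some $0<\alpha<1$. A dilate of an arc that would have length at least $1$ is understood to be $\T$.

Let $\mathcal D(I)$ consist of $I$ and the arcs obtained from it by repeated bisection. Set
\[
u_I:=u(z_I)\,,\qquad u_I^*(\xi):=\sup_{\xi\in J\in\mathcal D(I)}u_J\,.
\]
Note that $z_J\in\Gamma(\xi)$ whenever $\xi\in J$.

\subsection{The Maximum Principle}

If $z,z'$ are at bounded hyperbolic distance, the Cauchy kernels at these points differ by at most a multiple of $P_z$. Since $P\mu\le2|Z|$, it follows that
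\begin{equation}\label{e.harnack}
u(z')\simeq u(z)\,,\qquad|C_\mu f(z')|\lesssim|C_\mu f(z)|+\E^\mu_z|f|\,.
\end{equation}
In particular, the dyadic maximal function
\[
\mathcal Nf(\xi):=\sup_{\xi\in J\in\mathcal D(\T)}|C_\mu f(z_J)|
\]
satisfies $\mathcal Nf\le\M f\lesssim\mathcal Nf+M_\mu f$.

Let $J\in\mathcal D(I)$. Off $3I$, the Cauchy kernels at $z_J$ and $z_I$ differ by at most a multiple of $P_{z_I}$. On $3I$, the kernel at $z_I$ is itself $\lesssim|I|^{-1}\lesssim P_{z_I}$. Hence
\begin{equation}\label{e.far}
\bigl|K(f\one_{\T\setminus3I}\,\mu)(z_J)-K(f\mu)(z_I)\bigr|\lesssim P(|f|\mu)(z_I)\,.
\end{equation}
Dividing by $|Z(z_J)|$, and using $P\mu\le2|Z|$ at $z_I$, we obtain the following.

\begin{lemma}[Maximum Principle]\label{l.max}
For $J\in\mathcal D(I)$,
\[
|C_\mu f(z_J)|\le|C_\mu(f\one_{3I})(z_J)|+\frac{u_J}{u_I}\Bigl(|C_\mu f(z_I)|+C\,\E^\mu_{z_I}|f|\Bigr).
\]
\end{lemma}

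In the other direction, the ratio $u_J/u_I$ is controlled by two test functions. Let $I'$ be the rotation of $I$ through the angle $16\pi|I|$, that is, by eight times its length.

\begin{lemma}\label{l.ratio}
If $|I|\le2^{-5}$, then on $I$ we have
\[
u_I^*/u_I\lesssim1+\M\one_{3I}+\M\one_{I'}\,.
\]
If $|I|>2^{-5}$, then $u_I^*/u_I\lesssim1$.
\end{lemma}

\begin{proof}
The second claim holds because $u\le2$ and $|Z(z_I)|\le|I|^{-1}$.

For the first, let $J\in\mathcal D(I)$. Apply \eqref{e.far} with $f=1$, use regularity, and divide by $|Z(z_J)|$. This gives
\[
\frac{u_J}{u_I}\le|1-C_\mu\one_{3I}(z_J)|+Cu_J\frac{\mu(I)}{|I|}\,.
\]
For $\xi,\xi'\in I'$ we have $|\xi-\xi'|\le2\pi|I|$ and $27|I|\le|\xi-z_J|\lesssim|I|$. So the quotient $(1-\bar\xi'z_J)/(1-\bar\xi z_J)$ lies within $\frac12$ of $1$. Fixing $\xi'$ and integrating in $\xi$, we find that
\[
|K(\one_{I'}\mu)(z_J)|\gtrsim\mu(I')/|I|\simeq\mu(I)/|I|\,.
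\]
Thus $u_J\,\mu(I)/|I|\lesssim|C_\mu\one_{I'}(z_J)|$, which completes the proof.
\end{proof}

\subsection{Proof of the Equivalences in Theorem~\ref{t.regular}}

Only the implication from (2) to (3) needs proof. Assume (2). Constants may now depend on the testing constant as well. Lemma~\ref{l.ratio} and doubling give
\begin{equation}\label{e.RH}
\int_I(u_I^*)^p\,d\mu\lesssim u_I^p\,\mu(I)\qquad\text{for all arcs $I$.}
\end{equation}

We improve this by the stopping time argument of Gehring \cite{Geh}. For $t\ge u_I$, let $E_t:=\{\xi\in I:u_I^*>t\}$. This set is the union of the maximal $J\in\mathcal D(I)$ with $u_J>t$. Each such $J$ has $u_J\lesssim t$ by \eqref{e.harnack}, and $u_I^*=u_J^*$ on $J$. Apply \eqref{e.RH} to these arcs. For some constant $R$,
\[
G(t):=\int_t^\infty r^{p-1}\mu(E_r)\,dr\le\int_{E_t}(u_I^*)^p\,d\mu\le R\,t^p\mu(E_t)\,.
\]
The right side equals $-R\,t\,G'(t)$ for almost every $t$. Hence, with $\epsilon:=1/R$, the function $t^\epsilon G(t)$ is nonincreasing for $t\ge u_I$. Also $G(u_I)\lesssim u_I^p\mu(I)$ and $t^p\mu(E_{2t})\lesssim G(t)$. Therefore
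\begin{equation}\label{e.decay}
\mu\{\xi\in I:u_I^*>\lambda u_I\}\lesssim\lambda^{-p-\epsilon}\mu(I)\,,\qquad\lambda>0\,.
\end{equation}

We claim that for $B\ge2$, $0<\gamma\le1$ and $\lambda>0$,
\begin{equation}\label{e.good}
\mu\{\mathcal Nf>B\lambda,\ M_\mu f\le\gamma\lambda\}\lesssim(\gamma+B^{-p-\epsilon})\,\mu\{\mathcal Nf>\lambda\}\,.
\end{equation}
If $\lambda<|C_\mu f(0)|$, the set on the left is empty. Otherwise, $\{\mathcal Nf>\lambda\}$ is the disjoint union of the maximal arcs $I\in\mathcal D(\T)$ with $|C_\mu f(z_I)|>\lambda$, and none of these is $\T$.

Consider one such $I$ that meets $\{M_\mu f\le\gamma\lambda\}$. Then $\E^\mu_{z_I}|f|\le\gamma\lambda$. By maximality and \eqref{e.harnack}, $|C_\mu f(z_I)|\lesssim\lambda$. By regularity,
\[
\int_{3I}|f|\,d\mu\lesssim|I|\,P(|f|\mu)(z_I)\lesssim\gamma\lambda\,\mu(I)\,.
\]
If $\xi\in I$ and $\mathcal Nf(\xi)>B\lambda$, then $|C_\mu f(z_J)|>B\lambda$ for some $J\in\mathcal D(I)$ containing $\xi$. By Lemma~\ref{l.max}, either
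\[
\M(f\one_{3I})(\xi)>\lambda\qquad\text{or}\qquad u_I^*(\xi)>cBu_I\,.
\]
The first alternative holds on a set of measure $\lesssim\gamma\mu(I)$, by \eqref{e.weak}. The second holds on a set of measure $\lesssim B^{-p-\epsilon}\mu(I)$, by \eqref{e.decay}. Summing over $I$ proves \eqref{e.good}.

Let $1<q<p+\epsilon$. Choose $B$ large and then $\gamma$ small, so that the factor in \eqref{e.good}, including its implied constant, is at most $\frac12B^{-q}$. Integrate against $\lambda^{q-1}d\lambda$ over a bounded interval, where all integrals are finite, and absorb. Letting the interval increase, we get $\|\mathcal Nf\|_{L^q(\mu)}\lesssim\|M_\mu f\|_{L^q(\mu)}$. Corollary~\ref{c.embed} now gives (3).

\section{Distributional Estimates and Failure of the Strong Type}\label{s.dist}

Let $\mu=\mu_{ac}+\mu_s$ be regular, with singular part $\mu_s\ne0$. Put $\bar\mu:=\mu+m$, which is a doubling measure. By \eqref{e.Z}, \eqref{e.sigma} and regularity,
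\begin{equation}\label{e.uJ}
u_J^2\simeq\frac{|J|\,P\sigma(z_J)}{\bar\mu(J)}\gtrsim\frac{\sigma(J)}{\bar\mu(J)}\qquad\text{for all arcs $J$.}
\end{equation}
So $(u_I^*)^2$ dominates a maximal function of $\sigma$. The measure $\sigma$ is absolutely continuous, while on suitable arcs $\bar\mu$ is almost singular. On those arcs the maximal function has a large integral.

\subsection{Selecting the Arcs}

\begin{lemma}\label{l.select}
For $\mu_s$-almost every $\xi$ and every $D>1$, there are arbitrarily short arcs $I$ centered at $\xi$ with
\begin{equation}\label{e.goodarc}
(\mu_{ac}+m)(I)\le\mu(I)/D\qquad\text{and}\qquad|I|\,P\sigma(z_I)\lesssim\sigma(I)\,.
\end{equation}
The implied constant does not depend on $\xi$ or $D$.
\end{lemma}

\begin{proof}
Let $I_k$ be the arc centered at $\xi$ with $|I_k|=2^{-k}$, $k\ge0$. By differentiation of measures, $(\mu_{ac}+m)(I_k)/\mu(I_k)\to0$ for $\mu_s$-almost every $\xi$. Fix such a point, and set
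\[
d_k:=2^k\mu(I_k)\,,\qquad t_k:=2^k\sigma(I_k)\,,\qquad v_k:=\sum_{j=0}^k2^{j-k}t_j\simeq P\sigma(z_{I_k})\,.
\]
Then $d_k\to\infty$ and $d_k\lesssim2^{k(1-\alpha)}$. Choose $\eta>0$ with $2(1-\eta)>2^{1-\alpha}$. It suffices to show that $t_k\ge\eta v_k$ for infinitely many $k$.

Suppose not. Since $v_k=\frac12v_{k-1}+t_k$, we then have $v_k=O\bigl((2(1-\eta))^{-k}\bigr)$. On the other hand,
\[
|Z(z_{I_k})|\lesssim\sum_{j\le k}d_j\,,\qquad\Re Z(z_{I_k})\gtrsim d_k\,.
\]
There are infinitely many $k$ with $d_k=\max_{j\le k}d_j$. For these $k$, \eqref{e.sigma} gives
\[
v_k\gtrsim\frac{d_k}{((k+1)d_k)^2}\gtrsim(k+1)^{-2}\,2^{-k(1-\alpha)}\,.
\]
This contradicts the choice of $\eta$.
\end{proof}

\subsection{The Lower Distributional Estimate}

The next Lemma is a reverse weak-type inequality, in the spirit of \cite{St2}.

\begin{lemma}\label{l.lower}
There is a constant $c>0$, independent of $D$, such that every arc $I$ satisfying \eqref{e.goodarc} has
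\[
\mu\{\xi\in I:(u_I^*)^2\ge c\lambda\,u_I^2\}\ge\frac c\lambda\,\mu(I)\,,\qquad1\le\lambda\le cD\,.
\]
Consequently $\int_I(u_I^*/u_I)^2\,d\mu\gtrsim\mu(I)\log(cD)$.
\end{lemma}

\begin{proof}
Put $\beta:=\sigma(I)/\bar\mu(I)$. By \eqref{e.uJ} and \eqref{e.goodarc}, $\beta\simeq u_I^2$. Let $E$ be the union of the maximal arcs $J\in\mathcal D(I)$ with $\sigma(J)>\lambda\beta\bar\mu(J)$. On $E$ we have $(u_I^*)^2\gtrsim\lambda u_I^2$, again by \eqref{e.uJ}. The arc $I$ is not selected, so maximality and doubling give
\[
\sigma(E)\le C_1\lambda\beta\,\bar\mu(E)\,.
\]
By Lebesgue differentiation, at $m$-almost every point of $I\setminus E$ the density of $\sigma$ is at most $\lambda\beta$ times that of $\mu_{ac}+m$. Since $\sigma$ is absolutely continuous,
\[
\sigma(I\setminus E)\le\lambda\beta\,(\mu_{ac}+m)(I)\le\frac\lambda D\,\sigma(I)\,.
\]
For $\lambda\le D/2$, the last two displays imply $\bar\mu(E)\ge\bar\mu(I)/(2C_1\lambda)$. Finally, $m(E)\le\mu(I)/D$. So if also $\lambda\le D/(4C_1)$, then $\mu(E)\ge\mu(I)/(4C_1\lambda)$. The last claim follows by integration in $\lambda$.
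\end{proof}

\subsection{Conclusion of the Proofs of Theorems~\ref{t.regular} and~\ref{t.main}}

Fix a large $D$. Apply the basic $5r$-covering lemma to the dilates $20I$ of the arcs from Lemma~\ref{l.select} with $|I|\le2^{-7}$, and use doubling. This yields finitely many arcs $I_j$ satisfying \eqref{e.goodarc}, with the $20I_j$ pairwise disjoint and $\sum_j\mu(I_j)\gtrsim\|\mu_s\|$. By Lemmas~\ref{l.ratio} and~\ref{l.lower}, for $D$ large enough,
\[
\sum_j\int_{I_j}\bigl[(\M\one_{3I_j})^2+(\M\one_{I_j'})^2\bigr]\,d\mu\gtrsim\|\mu_s\|\log D\,.
\]

We combine the test functions with independent random signs, as in \cite{HLM}. Set
\[
f_\varepsilon:=\sum_j\bigl(\varepsilon_j\one_{3I_j}+\varepsilon_j'\one_{I_j'}\bigr).
\]
The arcs in this sum are disjoint, so $|f_\varepsilon|\le1$. By orthogonality of the signs, for each $j$ and $z$,
\[
\E_\varepsilon|C_\mu f_\varepsilon(z)|^2\ge|C_\mu\one_{3I_j}(z)|^2+|C_\mu\one_{I_j'}(z)|^2\,.
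\]
Hence $\E_\varepsilon\|\M f_\varepsilon\|^2_{L^2(\mu)}\gtrsim\|\mu_s\|\log D$.

Each $f_\varepsilon$ is an $L^1(\mu)$ limit of continuous functions bounded by $1$. By Fatou's Lemma, $\|\M f\|_{L^2(\mu)}$ is unbounded on the unit ball of $C(\T)$. For each linearization, $f\mapsto C_\mu f(z(\cdot))$ is a bounded linear map from $C(\T)$ to $L^2(\mu)$. By \eqref{e.lin}, the norms of these maps are unbounded. The uniform boundedness principle gives a continuous $f$ with $\M f\notin L^2(\mu)$. This completes the proof of Theorem~\ref{t.regular}.

For Theorem~\ref{t.main}, it remains to exhibit a singular regular measure. Trisect $\T$ repeatedly, and divide the mass of each arc among its children in the proportions $\frac14,\frac12,\frac14$. The resulting measure $\mu$ is singular, by the law of large numbers.

Two adjacent triadic arcs of the same generation descend through end children from adjacent siblings, or from $\T$ itself. So their masses differ by a factor of at most $2$. Also, a parent has at most $4$ times the mass of any child. It follows that $\mu(3^kI)\lesssim4^k\mu(I)$ for every arc $I$. Therefore
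\[
|I|\,P\mu(z_I)\lesssim\sum_{k\ge0}9^{-k}\mu(3^kI)\lesssim\mu(I)\,,
\]
and $\mu$ is regular.

\section{A Variation: Partial Sums}\label{s.sums}

We prove Theorem~\ref{t.diverge}. For a unimodular function $\zeta$ on a probability space, define
\[
T_\zeta f:=\bar\zeta\,(f-\E f)\,.
\]
This is a contraction on $L^2$, and has norm at most $2$ on $L^\infty$.

On $(\T,\mu)$, with $\zeta(\xi)=\xi$, we have $C_\mu T_\zeta f(z)=\bigl(C_\mu f(z)-C_\mu f(0)\bigr)/z$. So the Taylor coefficients of $C_\mu f$ are $a_n=\E\,T_\zeta^nf$, and by induction
\begin{equation}\label{e.tail}
f-\sum_{n<N}a_n\zeta^n=\zeta^NT_\zeta^Nf\,.
\end{equation}
It is thus enough to make $\sup_N|T_\zeta^Nf|$ infinite almost everywhere.

We borrow two classical ideas. One is the use of Kronecker's Theorem to align phases, as in proofs of Kolmogorov's divergence theorem (see \cite{St1}). The other is that frequent projections compress the generator of a unitary group, which is the quantum Zeno effect \cite{MS}. The first Lemma supplies the eigenfunctions of the compressed generator.

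\begin{lemma}\label{l.block}
Given $L>0$, there are a real random variable $X$ with finitely many values and $|X|\le3$, a constant $c>0$, and real numbers $\lambda_1,\dots,\lambda_n$ that are linearly independent over $\mathbb Q$, such that the functions $g_j:=c/(X-\lambda_j)$ are finite and satisfy
\[
\E g_j=0\,,\qquad\sum_jg_j=X\,,\qquad\mathbb P\Bigl(\sum_j|g_j|>L\Bigr)\ge\frac12\,.
\]
\end{lemma}

\begin{proof}
For large $n$, choose rationally independent $\lambda_1<\dots<\lambda_n$ in $[-2,2]$, with $\lambda_1<-1$, $\lambda_n>1$, and all gaps at most $5/n$. Put $c:=1/(2n)$ and
\[
R(z):=z-\sum_j\frac c{z-\lambda_j}\,.
\]
On each of the $n+1$ real intervals complementary to the poles, $R$ increases from $-\infty$ to $\infty$. So $R$ has $n+1$ simple real zeros $x_k$, and they lie in $[-3,3]$. Thus
\[
\frac1{R(z)}=\sum_k\frac{w_k}{z-x_k}\,,\qquad w_k=\frac1{R'(x_k)}>0\,.
\]
At infinity, $1/R(z)=z^{-1}+\frac12z^{-3}+\cdots$. Hence $\sum_kw_k=1$, and the random variable $X$ with $\mathbb P(X=x_k)=w_k$ has $\E X^2=\frac12$.

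Since $1/R$ vanishes at $\lambda_j$, we have $\E g_j=0$. Since $R(X)=0$, we have $\sum_jg_j=X$. By Chebyshev's inequality, $|X|\le1$ with probability at least $\frac12$. In that event, at least $n/2$ poles lie on one side of $X$, and the $i$th of these is within $5i/n$ of $X$. So $\sum_j|g_j|\ge\frac1{10}\log(n/2)$, which exceeds $L$ for large $n$.
\end{proof}

\begin{lemma}\label{l.zeno}
Let $\Omega_0$ be a finite probability space whose points have positive mass. Let $\zeta_0:\Omega_0\to\T$ be injective, and let $f_0$ be a function on $\Omega_0$. Adjoin an independent variable $X$ as in Lemma~\ref{l.block}, and put $\zeta:=\zeta_0e^{i\delta X}$. For fixed $t>0$ and $N:=\lfloor t/\delta\rfloor$, we have, uniformly as $\delta\downarrow0$,
\[
T_\zeta^Nf_0\to0\,,\qquad\zeta_0^N\,T_\zeta^Ng_j\to e^{-it\lambda_j}g_j\,.
\]
\end{lemma}

\begin{proof}
The product space is finite, so all norms are equivalent. We have $T_\zeta=T_{\zeta_0}+O(\delta)$, and $T_{\zeta_0}$ preserves $L^2(\Omega_0)$.

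On this subspace $T_{\zeta_0}$ has spectral radius less than $1$. Indeed, an eigenvector with a unimodular eigenvalue has its norm preserved, and so has mean zero. It is then an eigenvector of multiplication by $\bar\zeta_0$, and so is supported at a single point. This is incompatible with mean zero.

Since $T_\zeta$ is a contraction, for each fixed $N_0$ we have
\[
\limsup_{\delta\to0}\|T_\zeta^Nf_0\|_2\le\|T_{\zeta_0}^{N_0}f_0\|_2\,.
\]
Letting $N_0\to\infty$ proves the first claim.

For the second, fix $\omega\in\Omega_0$, and put $g:=\one_\omega g_j$ and $\gamma:=\overline{\zeta_0(\omega)}$. Then $\E g=0$ and $(X-\lambda_j)g=c\one_\omega$. Hence
\[
T_\zeta g=\gamma e^{-i\delta X}g=\gamma e^{-i\delta\lambda_j}g-i\delta\gamma c\one_\omega+O(\delta^2)\,.
\]
By the bound on the spectral radius, there is $v\in L^2(\Omega_0)$ with $(T_{\zeta_0}-\gamma)v=i\gamma c\one_\omega$. For this $v$,
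\[
T_\zeta(g+\delta v)=\gamma e^{-i\delta\lambda_j}(g+\delta v)+O(\delta^2)\,.
\]
Iterate, using that $T_\zeta$ is a contraction. This gives
\[
T_\zeta^Ng=\gamma^Ne^{-iN\delta\lambda_j}g+O(\delta+N\delta^2)\,,
\]
and the error is $O(\delta)$. Now sum over $\omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.diverge}]
We choose independent variables $X_r$ and positive numbers $\epsilon_r,\delta_r$ inductively. Put
\[
\zeta_r:=\exp\Bigl(i\sum_{l\le r}\delta_lX_l\Bigr),\qquad f_r:=\sum_{l\le r}\epsilon_lX_l\,,
\]
regarded as functions on the finite space $\Omega_r$ of values of $(X_1,\dots,X_r)$. The induction starts from a one-point space, with $\zeta_0=1$ and $f_0=0$.

At stage $r$, first fix $\epsilon_r$, as small as the earlier stages require. Then take $X_r$ from Lemma~\ref{l.block} with $L=r/\epsilon_r$, and let $G_r$ be the event $\sum_j|g_j|>L$. Since $X_r=\sum_jg_j$, Lemma~\ref{l.zeno} shows that for each $t>0$,
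\[
\bigl|T_{\zeta_r}^{\lfloor t/\delta_r\rfloor}f_r\bigr|\longrightarrow\epsilon_r\Bigl|\sum_je^{-it\lambda_j}g_j\Bigr|\qquad\text{as }\delta_r\to0\,.
\]
By Kronecker's Theorem, for each value of $X_r$ we can choose $t>0$ so that the right side is arbitrarily close to $\epsilon_r\sum_j|g_j|$. There are finitely many values. So for all small $\delta_r$, the map $\zeta_r$ is injective on $\Omega_r$, and there is $N_r$ with
\[
\max_{N\le N_r}|T_{\zeta_r}^Nf_r|>r\qquad\text{on }G_r\,.
\]
Fix such a $\delta_r$, as small as the earlier stages require.

We now require $\epsilon_l,\delta_l\le2^{-l}\kappa_r$ for all $l>r$, where $\kappa_r>0$ is small. Then the uniform limits $\zeta:=\lim\zeta_l$ and $f:=\lim f_l$ exist, and lie within $3\kappa_r$ of $\zeta_r$ and $f_r$. We take $\kappa_r$ so small that the following hold.
\begin{enumerate}
\item $\|T_\zeta^Nf-T_{\zeta_r}^Nf_r\|_\infty\le1$ for $N\le N_r$. This is possible since the left side is at most $2^N\bigl(\|f-f_r\|_\infty+N\|\zeta-\zeta_r\|_\infty\|f_r\|_\infty\bigr)$.
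\item $3\kappa_r$ is less than a third of the least distance between distinct values of $\zeta_r$, and less than $2^{-r}/\#\Omega_r$.
\end{enumerate}

By (2), $\zeta$ is a homeomorphism from the compact product space onto a subset of $\T$ of Lebesgue measure zero. Let $\mu$ be the law of $\zeta$, which is therefore singular. The function $f$ becomes a continuous function on the support of $\mu$, and we extend it continuously to $\T$.

By (1), $\sup_N|T_\zeta^Nf|>r-1$ on $G_r$. The events $G_r$ are independent and have probability at least $\frac12$. So almost surely infinitely many of them occur, and $\sup_N|T_\zeta^Nf|=\infty$ almost everywhere. In view of \eqref{e.tail}, this proves the Theorem.
\end{proof}

\end{document}
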